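\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\trans}{\mathcal{E}}
\newcommand{\df}{\textbf}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcounter{mycount}
\newenvironment{mylist}{\begin{list}{{\rm (\roman{mycount})}}%
{\usecounter{mycount}\itemsep 0pt}}{\end{list}}

\title{Rotor walks with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a rotor walk on $\Z^d$, the successive steps out of each vertex run
through a fixed periodic sequence of vectors. If these vectors have non-zero
mean, the corresponding random walk has positive speed. Florescu, Ganguly,
Levine and Peres asked whether the rotor walk on $\Z^2$ with steps North,
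North, East, South, West is transient for every initial configuration. We
show that it is not. In fact, in every dimension $d\geq2$, every irreducible
sequence of steps has a recurrent configuration, however strong its drift.
The same holds on a large class of one-ended Cayley graphs. On the other hand,
if the drift is non-zero and the initial rotors have any translation-invariant
law, then the proportion of particles that escape converges almost surely to
the escape probability of the random walk. We also prove this limit for
aligned rotors without drift in dimensions $d\geq3$, answering a second
question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

In a \df{rotor walk}, the random choices of a random walk are replaced with a
periodic schedule at each vertex (see \cite{hlmppw,hp} for background). We
study the model on $\Z^d$, allowing any schedule. A \df{mechanism} is a
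sequence $(s_i)_{i\in\Z}$ of vectors in $\Z^d$, called \df{steps}, that is
periodic with some period $L$. We always assume that it is \df{irreducible},
meaning that every element of $\Z^d$ is a sum of steps. A \df{rotor
configuration} is a map $r:\Z^d\to\Z/L\Z$. A \df{particle} located at $x$
increases $r(x)$ by $1$, and then jumps to $x+s_{r(x)}$. We call the mechanism
\df{standard} if $L=2d$ and the steps are the unit vectors $\pm e_j$ in some
order.

Release a particle at the origin, and stop it when it returns there. A
particle that visits one vertex infinitely often must do the same at every
vertex, so a particle that never returns moves each rotor only finitely many
times. In that case we say that it \df{escapes}. Either way it leaves behind a
definite configuration, in which we release the next particle. Let
$E_n=E_n(r)$ count the escapes among the first $n$ particles. The
configuration $r$ is \df{recurrent} if $E_n=0$ for every $n$. Equivalently, a
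single particle that is never stopped visits the origin infinitely often.

The corresponding random walk $(S_t)_{t\geq0}$ starts at $0$ and has
independent increments, each equal to $s_i$ for a uniformly chosen
$i\in\{1,\ldots,L\}$. Its \df{drift} is
$$\delta:=(s_1+\cdots+s_L)/L.$$
Write $\trans$ for the probability that it avoids the origin at all positive
times. In the long run, rotor particles cannot escape more often than this.

\begin{thm}[Schramm's bound; see {\cite[Theorem 10]{hp}}]\label{schramm}
Every mechanism and every configuration satisfy
$\limsup_{n\to\infty}E_n/n\leq\trans$.
\end{thm}

How much less often they escape depends on $r$. For trees, Angel and Holroyd
\cite{ah} showed that both extremes occur: every tree has a configuration with
no escapes at all, while a large class of configurations attain the bound.
They later found recurrent configurations for the standard mechanisms on
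$\Z^d$, in every dimension \cite{ah2}.

In all of these models the random walk has no preferred direction along any
edge. What happens when $\delta\neq0$? Florescu, Ganguly, Levine and Peres
\cite[Section 6]{fglp} raised this for the simplest example, the mechanism of
period $5$ on $\Z^2$ with steps North, North, East, South, West. They asked
whether the rotor walk is transient for every initial configuration. The
answer is no, and our main result settles the question for all mechanisms.

\begin{thm}[Recurrent configurations]\label{main}
A mechanism on $\Z^d$ has a recurrent configuration if and only if $d\geq2$ or
$\delta=0$. When one exists, it may be chosen to take any prescribed values on
a given finite set.
\end{thm}

Thus for $d\geq2$ neither the size of the drift nor the order of the steps
matters. The initial rotors can be arranged so that everything the drift
carries away is led around to the upstream side. Figure~\ref{example} shows
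how this works in the example above.

\begin{figure}
\centering
$\begin{array}{cccccccc}
\cdot&\cdot&\mathsf E&\mathsf E&\mathsf E&\mathsf E&\mathsf E&\mathsf S\\
\mathsf S&\mathsf W&\mathsf N&\mathsf E&\mathsf E&\mathsf E&\mathsf S&\mathsf S\\
\mathsf E&\mathsf{NES}&\mathsf{NES}&\mathsf{NES}&\mathsf E&\mathsf S&\mathsf S&\mathsf S\\
\mathsf E&\blacksquare&\blacksquare&\blacksquare&\mathsf W&\mathsf S&\mathsf S&\mathsf S\\
\mathsf E&\blacksquare&\blacksquare&\blacksquare&\mathsf W&\mathsf S&\mathsf S&\mathsf S\\
\cdot&\mathsf{NN}&\mathsf{NN}&\mathsf{NN}&\cdot&\mathsf S&\mathsf S&\mathsf S\\
\cdot&\mathsf N&\mathsf N&\mathsf N&\mathsf W&\mathsf W&\mathsf S&\mathsf S\\
\cdot&\mathsf N&\mathsf N&\mathsf W&\mathsf W&\mathsf W&\mathsf W&\mathsf S\\
\cdot&\mathsf N&\mathsf W&\mathsf W&\mathsf W&\mathsf W&\mathsf W&\mathsf W
\end{array}$
\caption{One layer of a recurrent configuration for the mechanism
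$\mathsf{N,N,E,S,W}$. Each vertex is labelled with its first few exits. A
square denotes all five exits, and a dot none. Every vertex receives as many
particles as it sends. The same pattern works around any rectangle, with one
outer loop for each column.}\label{example}
\end{figure}

The event that the first $n$ particles all return is open in the product
topology. Hence Theorem~\ref{main} implies that for $d\geq2$ the recurrent
configurations form a dense $G_\delta$ set. From the viewpoint of measure,
however, the opposite behaviour is typical.

\begin{thm}[Stationary configurations]\label{stat}
Suppose that $\delta\neq0$, and let $R$ be a random configuration whose law is
invariant under translations of $\Z^d$. Then almost surely
$$\lim_{n\to\infty}\frac{E_n(R)}{n}=\trans>0.$$
\end{thm}

No independence or ergodicity is assumed. The theorem covers i.i.d.\ rotors
with any distribution, and also (by taking a random translate) every periodic
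configuration. In particular there is no analogue of the phase transition for
i.i.d.\ rotors on regular trees \cite[Theorem 6]{ah}. The assumption
$\delta\neq 0$ cannot be replaced with transience of the rotors' initial
directions in any naive sense: for the clockwise standard mechanism on $\Z^2$,
Bou-Rabee and Peres \cite{bp} proved that i.i.d.\ rotors are recurrent even
when their law has a small bias.

The same counting method also answers the first question of
\cite[Section 6]{fglp}, which concerns constant configurations without drift.
It was shown there that $\liminf E_n/n>0$ for such configurations, and asked
whether Schramm's bound is attained.

\begin{thm}[Aligned rotors]\label{aligned}
For a standard mechanism on $\Z^d$ with $d\geq3$, and any constant
configuration,
$$E_n=\trans n+O\big(n^{1/(d-1)}\big).$$
\end{thm}

Finally, our construction of recurrent configurations uses little of the
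geometry of $\Z^d$. Given a periodic sequence of steps in a group, we define
the rotor walk as before, with the particle jumping from $x$ to $xs_{r(x)}$.

\begin{thm}[Cayley graphs]\label{groups}
Let $(s_i)$ be a periodic sequence of elements of infinite order that generate
a one-ended group as a semigroup. Suppose that for all $i,j$, either
$s_j=s_i^{\pm1}$ or $\langle s_i\rangle\cap\langle s_j\rangle=\{1\}$. Then
there is a recurrent configuration.
\end{thm}

This applies, for instance, to the Heisenberg group with its usual generators
and their inverses, and to $SL_3(\Z)$ with the elementary matrices. The
generators may appear in any order and with any positive multiplicities.

\subsection*{Further Remarks}

The model originates in \cite{pddk}, and rotor walks for general Markov chains
were introduced by Holroyd and Propp \cite{hp}. Configurations attaining
Schramm's bound were constructed by He \cite{he} for $\Z^d$, and by Chan
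\cite{chan2} for all transient graphs. Chan \cite{chan} also obtained this
escape rate on vertex-transitive graphs for rotors drawn from the wired
spanning forest. These results concern simple random walk and specially chosen
configurations. We know of no earlier progress on the question about drift.

Our approach, like that of \cite{ah}, is to ignore the order in which moves
occur, and to record only how many particles each rotor sends in each
direction. These counts satisfy a monotone system of equations, of which the
true process is an extremal solution, so any other solution gives a bound. On
a tree the system is the explosion formula \cite[Theorem~11]{ah}, which can be
solved recursively. On a lattice there is no such recursion, and our task is
to manufacture solutions. Theorem~\ref{main} comes from solutions of finite
support, and Theorem~\ref{stat} from solutions with a periodic array of
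sources. The comparison principle itself (Section~\ref{s:count}) is a standard
form of the Abelian property \cite{bl,hlmppw}. Estimating counts by testing
them against a harmonic function is the method of \cite{hp}.

As in \cite{ah2}, a recurrent configuration will be assembled from nested
layers (Section~\ref{s:plans}). There, each layer is a reflecting boundary,
whose vertices send particles straight back along the edges on which they
arrived. With drift this is impossible, since an edge may carry many more
particles in one direction than in the other. The main difficulty is on the
upstream side, where a sparse supply of particles must be concentrated into a
dense one using only rotors. We overcome it by starting from the state in
which every vertex uses every step, and withdrawing the steps one at a time
outside a finite set. The resulting deficits are supplied from infinity along
half-lines (Sections~\ref{s:lanes} and~\ref{s:empty}). Theorems~\ref{groups},
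\ref{stat} and~\ref{aligned} are proved in Sections~\ref{s:groups},
\ref{s:stat} and~\ref{s:aligned}.

Recurrent walks with drift look quite different from the uniform rotor walk on
$\Z^2$, which visits order $t^{2/3}$ vertices in time $t$ \cite{bp}. Any $k$
consecutive steps of a mechanism have sum $k\delta+O(1)$. So if a rotor walk
has visited $V_t$ vertices by time $t$, its displacement is $t\delta+O(V_t)$.
The displacement is also $O(V_t)$. Hence if $\delta\neq0$ then $V_t\geq ct$
for every configuration, recurrent or not.

Nothing is lost in Theorem~\ref{main} by assuming irreducibility. A recurrent
walk takes every step out of the origin and comes back, so the sums of steps
must form a group, which we may identify with some $\Z^{d'}$.

\section{Counting departures}\label{s:count}

Fix a mechanism and a configuration $r$, and write $\N=\{0,1,\ldots\}$. For
$u:\Z^d\to\N\cup\{\infty\}$ and $1\leq i\leq L$, let $N_i(u,x)$ be the number
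of integers $j$ with $1\leq j\leq u(x)$ and $r(x)+j\equiv i \pmod L$. Define
$$Tu(x):=\sum_{i=1}^L N_i(u,x-s_i).$$
This is the number of arrivals at $x$ when each vertex $y$ sends out $u(y)$
particles. The operator $T$ is increasing, and commutes with increasing
limits. When $u(x)$ is finite we write
\begin{equation}\label{theta}
N_i(u,x)=\frac{u(x)}{L}+\theta_i(u,x).
\end{equation}
Then $|\theta_i(u,x)|<1$ and $\sum_i\theta_i(u,x)=0$, and all the
$\theta_i(u,x)$ vanish if $u(x)=0$.

Let $v_n(x)$ be the total number of departures from $x$ made by the first $n$
particles. Counting arrivals gives
\begin{equation}\label{balance}
v_n(0)=n\qquad\text{and}\qquad v_n=E_n\ind_{\{0\}}+Tv_n.
\end{equation}

\begin{lemma}[Least action]\label{least}
If $Tu(x)\leq u(x)$ for all $x\neq0$, and $n\leq u(0)$, then $v_n\leq u$.
\end{lemma}

\begin{proof}
The moves of the first $n$ particles are well-ordered by time. If the claim
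fails, consider the first move that is the $(u(x)+1)$st departure from some
vertex $x$. Then $x\neq0$, so there have already been $u(x)+1$ arrivals at
$x$. But up to this moment each vertex $y$ has sent out at most $u(y)$
particles, so there have been at most $Tu(x)\leq u(x)$ arrivals.
\end{proof}

The next bound is a form of Schramm's argument.

\begin{lemma}[Random walk bound]\label{lower}
If $u\geq\sigma+Tu$ for some $\sigma:\Z^d\to\N$, then for every $t$,
$$u(0)\geq\sum_{j=0}^{t-1}\E\,\sigma(-S_j)-Lt.$$
\end{lemma}

\begin{proof}
By \eqref{theta} we have $u(x)\geq\sigma(x)+\E\,u(x-S_1)-L$ for all $x$.
Iterate this $t$ times, and use $u\geq0$.
\end{proof}

Applied to \eqref{balance}, the lemma gives
$n\geq E_n\sum_{j<t}\P(S_j=0)-Lt$. Since $\sum_{j\geq0}\P(S_j=0)=1/\trans$,
this recovers Theorem~\ref{schramm}.

\section{Plans}\label{s:plans}

In this section we reduce Theorem~\ref{main} to a statement in which no
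particles appear. Deleting zero steps from the mechanism merely removes pauses
from the walk. So, in proving the existence of recurrent configurations, we
assume that no step is zero, and that $L$ is the least period.

An \df{arc} is a multiset of the form $\{s_{i+1},\ldots,s_{i+k}\}$ with
$i\in\Z$ and $0\leq k\leq L$. The unique arc of size $L$ is called \df{full}.
A \df{plan} $F$ assigns an arc $F(x)$ to each vertex $x$. We think of $x$ as
sending one particle along each step in $F(x)$. Thus the \df{inflow} at $x$ is
the sum, over distinct steps $a$, of the multiplicity of $a$ in $F(x-a)$. It
is at most $L$. The \df{surplus} at $x$ is the inflow minus the size $|F(x)|$.

A plan is \df{solvent} if all its surpluses are non-negative, and \df{finite}
if all but finitely many of its arcs are empty. A constant plan has surplus
zero everywhere. The surpluses of a finite plan sum to zero, so they all
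vanish if it is solvent.

\begin{prop}[Finite plans]\label{plan}
Let $d\geq2$. For every finite $U\subset\Z^d$ there is a finite solvent plan
that is full at every vertex of $U$.
\end{prop}

Figure~\ref{example} proves this for the mechanism considered in \cite{fglp}.
The general case occupies the next two sections.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $d\geq2$. Let $U_1$ be a finite set containing $0$, on
which $r$ is prescribed. Given $U_k$, let $F_k$ be a finite solvent plan that
is full on $U_k$, and let $U_{k+1}$ be a finite set containing $[-k,k]^d$ and
every vertex at which $F_k$ is non-empty. For $x\in U_{k+1}\setminus U_k$,
choose $r(x)$ so that the first $|F_k(x)|$ steps out of $x$ form the arc
$F_k(x)$.

Fix $n$, and let $u(x):=|F_1(x)|+\cdots+|F_n(x)|$. For each $x$, the first
$u(x)$ steps out of $x$ form the multiset sum $F_1(x)+\cdots+F_n(x)$. Indeed,
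if $x\in U_{k+1}\setminus U_k$ then $F_j(x)$ is empty for $j<k$ and full for
$j>k$, while if $x\in U_1$ then every $F_j(x)$ is full. Since each $F_j$ has
surplus zero everywhere, it follows that $Tu=u$. Also $u(0)=nL$, so
$v_n\leq u$ by Lemma~\ref{least}. As $u$ is finite and has finite support,
none of the first $n$ particles escapes.

Next let $d=1$ and $\delta=0$. Take $M\geq\max_i|s_i|$ such that $[-M,M]$
contains the prescribed set. The partial sums $s_1+\cdots+s_j$ are periodic in
$j$. For $x>M$, let $r(x)$ be an index at which they are greatest, and for
$x<-M$ one at which they are least. Consider a particle that is never stopped.
For $|x|>M$, the net effect of all its steps out of $x$ up to any time is not
to increase its distance from $0$. Hence that distance is at most $M$ times
the number of its earlier visits to $[-M,M]$. So either the particle visits
$[-M,M]$ infinitely often, or it stays in a bounded set. In both cases it
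visits some vertex infinitely often, and $r$ is recurrent.

Finally, if $d=1$ and $\delta\neq0$, then every configuration satisfies
$E_n/n\to\trans>0$, by Proposition~\ref{hyper} below.
\end{proof}

\section{Lanes}\label{s:lanes}

Fix a finite set $U$, and let $M:=\max_i|s_i|$ be the greatest Euclidean
length of a step. Two steps are \df{parallel} if one is a real multiple
(possibly negative) of the other.

For an arc $A$ and a step $a$, write $A\oplus a$ and $A\ominus a$ for the
multisets obtained by adding and removing one copy of $a$. We call the symbols
$\oplus a$ and $\ominus a$ \df{types}, with step $a$. A type $\tau$ is
\df{available} for $A$ if the multiset $A\tau$ is defined and is an arc.

To \df{open a lane} of type $\oplus a$ at a vertex $y$ is to add a copy of $a$
to the arcs at
$$y-a,\ y-2a,\ y-3a,\ \ldots.$$
To open a lane of type $\ominus a$ at $y$ is to remove a copy of $a$ from the
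arcs at
$$y,\ y+a,\ y+2a,\ \ldots.$$
The half-line of altered vertices is the \df{lane}, and its \df{direction} is
$-a$ or $a$ respectively. Both operations raise the surplus at $y$ by $1$, and
change no other surplus. We call the inverse operation \df{closing} the lane
at $y$. It may be performed at any vertex $y$ of a lane, and leaves only
finitely much of that lane.

Let $\tau$ be available for $A$. An \df{$(A,\tau)$-scaffold} is a solvent plan
$F$ that is full on $U$, together with a finite set $K\supseteq U$, called the
\df{core}, and finitely many lanes of type $\tau$ (perhaps none), such that:
\begin{mylist}
\item $F=A\tau$ on the lanes, and $F=A$ outside the core and the lanes;
\item the lanes avoid the core, and lie on straight lines at distances greater
than $M$ from each other.
\end{mylist}
We may always add a finite set to the core, provided we also transfer an
initial segment of each lane to it.

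The next three lemmas allow us to change $\tau$, to shrink $A$, and to dispose
of the lanes once $A$ is empty.

\begin{lemma}[Turning]\label{turn}
Suppose that there is an $(A,\tau)$-scaffold. Let $\tau'$ be available for
$A$, and suppose that the steps of $\tau$ and $\tau'$ are not parallel. Then
there is an $(A,\tau')$-scaffold in each of the following cases.
\begin{mylist}
\item The pair $(\tau,\tau')$ is not of the form $(\oplus a,\ominus a')$, or
it is of this form and $A\oplus a\ominus a'$ is an arc.
\item We have $(\tau,\tau')=(\oplus a,\ominus b)$, and $A\oplus a\ominus a'$
is an arc for some step $a'$ that is parallel to $a$ but is not a positive
integer multiple of $a$.
\item We have $(\tau,\tau')=(\oplus h,\ominus a')$, and $A\oplus a\ominus a'$
is an arc for some step $a$ such that $a'=ja$ with $j\geq2$ an integer.
\end{mylist}
\end{lemma}

\begin{proof}
We replace the lanes one at a time. Choose a vertex $y$ of an old lane, and
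close that lane at $y$. This lowers the surplus at $y$ by $1$. It leaves $y$
with the arc $A\tau$ if $\tau$ is an addition, and with $A$ if $\tau$ is a
removal. We make up the loss as follows.

In case (i), open a lane of type $\tau'$ at $y$. This changes $F(y)$ only if
$\tau'$ is a removal, and then the result is an arc by assumption.

In case (ii), remove $a'$ from $F(y)$, leaving the arc $A\oplus a\ominus a'$.
This transfers the loss to $z:=y+a'$. What remains of the old lane consists of
vertices $y+ka$ with $k\geq0$, so it does not contain $z$. Open a lane of type
$\ominus b$ at $z$.

In case (iii), add $a$ to $F(y-a)$. This transfers the loss to $y-a$. Open a
lane of type $\ominus a'$ there. Then $y-a$ has the arc $A\oplus a\ominus a'$,
and the other vertices of the new lane are $y+(kj-1)a$ for $k\geq1$.

In each case we obtain a solvent plan of the desired form, provided that the
altered vertices outside the old lane avoid the core and all other lanes. Let
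$w$ be the direction of the new lanes. Each of these vertices either lies
within distance $M$ of $y$, or lies on an open half-line with direction $w$
whose endpoint is on the line containing the old lane, within distance $M$ of
$y$.

Choose a linear functional $\lambda$ that vanishes on the direction of the old
lanes and has $\lambda(w)>0$, and treat the old lanes in non-increasing order
of $\lambda$. Then the vertices in question avoid the lanes yet to be treated:
those of the first kind by the separation of the lanes, and those of the
second kind by the ordering. Since $w$ is not parallel to the old lane, we can
take $y$ so far along it that the line $y+\R w$ is at distance greater than
$3M$ from the core, and from the lines containing the new lanes built so far.
Then the vertices in question avoid these too, and the new lanes are separated
as required.

After each replacement, add to the core the remains of the old lane and the
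altered vertices within distance $M$ of $y$.
\end{proof}

\begin{lemma}[Cutting]\label{cut}
Suppose that there is an $(A,\tau)$-scaffold. Let $a$ be a step that is not
parallel to the step of $\tau$, and suppose that $A\ominus a$ is an arc for
which $\tau$ is available. Then there is an $(A\ominus a,\tau)$-scaffold.
\end{lemma}

\begin{proof}
Only finitely many cosets of $\Z a$ meet the core $K$. In each of them in
turn, choose a vertex $y$ far beyond $K$ in the direction $-a$, and open a
lane of type $\tau$ at $y$. Since $a$ is not parallel to the lanes, $y$ can be
chosen so that the line containing the new lane is at distance greater than
$M$ from $K$ and from the lines containing all existing lanes. Now every
chosen vertex has positive surplus.

From each chosen $y$ form the segment $y,y+a,y+2a,\ldots$, continued up to its
last vertex in $K$. Let $K'$ be the union of these segments, so that
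$K\subseteq K'$. Remove one copy of $a$ from $F(x)$ for every $x\notin K'$.
Each such $x$ had the arc $A$ or $A\tau$, so the result is a plan, and it is
unchanged on $U$. The surplus at a vertex $x$ changes by
$$\ind[x\notin K']-\ind[x-a\notin K'].$$
This is negative only at the chosen vertices, where it equals $-1$. Hence the
new plan is solvent. Outside $K'$ it equals $(A\ominus a)\tau$ on the lanes
and $A\ominus a$ elsewhere, so we obtain the required scaffold by adding $K'$
to the core.
\end{proof}

\begin{lemma}[Joining]\label{join}
Let $d\geq2$. If there is a $(\varnothing,\oplus a)$-scaffold, then there is a
finite solvent plan that is full on $U$.
\end{lemma}

\begin{proof}
We use induction on the number $m$ of lanes, the case $m=0$ being trivial. Let
$m\geq1$. Closing all the lanes would give a finite plan, so the surpluses of
the scaffold sum to $m$. Mark a vertex with positive surplus.

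Let $Q$ be the set of vertices from which a lane can be reached by a path of
steps that avoids the core. Thus $Q$ contains the lanes and is disjoint from
the core. Each unit vector is a sum of steps, and the complement of a box is
connected because $d\geq2$. Therefore $Q$ contains every vertex outside some
box.

As long as the marked vertex $x$ is not in $Q$, do the following. The inflow
at $x$ is at most $L$ and its surplus is positive, so $F(x)$ is not full. Add
to $F(x)$ a step $b$ such that it remains an arc, and move the mark to $x+b$.
The plan stays solvent, and the marked vertex again has positive surplus. Each
arc can grow at most $L$ times, and the complement of $Q$ is finite, so the
mark eventually enters $Q$. At that point no arc in $Q$ has been changed.

Take a shortest path of steps from the marked vertex to the lanes that avoids
the core, and let $y$ be its last vertex. All its vertices lie in $Q$, and all
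except $y$ have empty arcs. Give each of the latter the one-element arc
consisting of the next step of the path. Now $y$ has positive surplus, so the
plan remains solvent when we close its lane at $y$. After enlarging the core,
we have a scaffold with $m-1$ lanes.
\end{proof}

\section{Emptying the background}
\label{s:empty}

We now pass from the full arc to the empty one. We remove steps from one end
of the arc, and use the other end for the lanes.

\begin{proof}[Proof of Proposition \ref{plan}]
Since $d\geq2$, the steps are not all parallel. After shifting the indices, we
may assume that $s_0$ is not parallel to $s_1$. For $0\leq k\leq L$ let
$A_k:=\{s_1,\ldots,s_k\}$, and for $1\leq k\leq L$ let
$$\tau_k:=\begin{cases}
\oplus s_0 &\text{if $s_k$ is parallel to $s_1$;}\\
\ominus s_1 &\text{otherwise.}
\end{cases}$$
The step of $\tau_k$ is never parallel to $s_k$. Note that $\tau_1=\oplus s_0$
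and $\tau_L=\ominus s_1$. The type $\oplus s_0$ is available for $A_k$
whenever $k<L$, and $\ominus s_1$ is available whenever $k\geq1$. Hence
$\tau_k$ is available for both $A_k$ and $A_{k-1}$.

We claim that there is an $(A_k,\tau_k)$-scaffold for each $k=L,L-1,\ldots,1$.
Given this, Lemma~\ref{cut} with $a=s_1$ yields a
$(\varnothing,\oplus s_0)$-scaffold, and Lemma~\ref{join} completes the proof.

For $k=L$, take the constant full plan with no lanes. Now let $1\leq k<L$,
write $A=A_k$, and suppose that the claim holds for $k+1$. Lemma~\ref{cut}
with $a=s_{k+1}$ gives an $(A,\tau_{k+1})$-scaffold. If $\tau_{k+1}=\tau_k$
there is nothing more to do. If $\tau_{k+1}=\ominus s_1$ and
$\tau_k=\oplus s_0$, we apply Lemma~\ref{turn}(i).

The remaining case is $\tau_{k+1}=\oplus s_0$ and $\tau_k=\ominus s_1$. Here
$s_{k+1}$ is parallel to $s_1$, and $s_k$ is not. So the types $\oplus s_0$
and $\oplus s_{k+1}$ are available for $A$ and have non-parallel steps, and
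the same is true of $\ominus s_1$ and $\ominus s_k$. By at most two
applications of Lemma~\ref{turn}(i), we can therefore pass from $\oplus s_0$
to any available addition, and from any available removal to $\ominus s_1$. It
remains to pass from some addition to some removal.

Since $k$ is not a period of the mechanism, there is a least $i\geq1$ with
$s_i\neq s_{i+k}$. By minimality, $A=\{s_i,\ldots,s_{i+k-1}\}$ as multisets.
Put $a:=s_{i+k}$ and $a':=s_i$. Then $a\neq a'$, and
$$A\oplus a,\qquad A\ominus a',\qquad A\oplus a\ominus a'$$
are all arcs. There are three possibilities.

If $a$ and $a'$ are not parallel, Lemma~\ref{turn}(i) takes us from $\oplus a$
to $\ominus a'$. If they are parallel but $a'$ is not a positive integer
multiple of $a$, choose $b\in\{s_1,s_k\}$ not parallel to $a$. Then
Lemma~\ref{turn}(ii) takes us from $\oplus a$ to $\ominus b$. Otherwise
$a'=ja$ for an integer $j\geq2$. Choose $h\in\{s_0,s_{k+1}\}$ not parallel to
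$a'$. Then Lemma~\ref{turn}(iii) takes us from $\oplus h$ to $\ominus a'$.
This proves the claim.
\end{proof}

\section{Cayley graphs}\label{s:groups}

\begin{proof}[Proof of Theorem \ref{groups}]
Read $x+a$ as $xa$ and $x-a$ as $xa^{-1}$. Call two steps parallel if they are
equal or mutually inverse, and call a coset $x\langle a\rangle$ a line in the
direction $a$. By hypothesis, lines are infinite, and two lines in
non-parallel directions share at most one vertex. The steps are not all
parallel, because a cyclic group is not one-ended. In the definition of a
scaffold, we now require only that the lanes lie on distinct lines.

Constant plans still have surplus zero, since right multiplication is a
bijection. Lemma~\ref{least} and the proof of Proposition~\ref{plan} are
unchanged. So is the deduction of a recurrent configuration in
Section~\ref{s:plans}, with balls in place of the boxes $[-k,k]^d$. It remains
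to check the three lemmas of Section~\ref{s:lanes}.

In Lemma~\ref{turn}, case (iii) cannot arise. In case (ii) we have
$a'=a^{-1}$, so the vertex $z=ya^{-1}$ lies on the part of the old lane that
is closed. We replace the functional $\lambda$ with the following rule. Each
line in the direction $w$ meets each old lane at most once. So there is such a
line that meets a lane yet to be treated, but contains no vertex of the core,
no first vertex of an old lane, and no new lane. Let $z$ be the last vertex
along this line that belongs to a lane yet to be treated. Treat that lane
next, taking $y=z$ in case (i) and $y=za$ in case (ii). The altered vertices
outside this lane lie on the chosen line beyond $z$, so they avoid the core
and all other lanes.

In Lemma~\ref{cut}, choose each $y$ so that the line containing its lane
avoids the core and contains no other lane. This excludes only finitely many
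vertices of the coset in question.

In Lemma~\ref{join}, we need only that the complement of $Q$ is finite. There
is a constant $C$ such that the inverse of every step is a product of at most
$C$ steps. Delete from the undirected Cayley graph all vertices within
distance $C$ of the core. What remains has a unique infinite component, whose
complement is finite. This component meets every lane, and any path in it can
be replaced with a path of steps that avoids the core. Hence it is contained
in $Q$.
\end{proof}

\section{Stationary configurations}\label{s:stat}

We now return to $\Z^d$, and assume that $\delta\neq0$. After permuting and
reflecting the coordinates, we may assume that the first coordinate of
$\delta$ is positive. Let $H:=\{0\}\times\Z^{d-1}$. Theorem~\ref{stat} is a
special case of the following.

\begin{prop}[Invariance across the drift]\label{hyper}
If the law of $R$ is invariant under translations by $H$, then
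$E_n(R)/n\to\trans>0$ almost surely.
\end{prop}

For $d=1$ the hypothesis is empty, so this applies to every configuration.

The idea is to release particles from every point of a sparse sublattice of
$H$. This can only increase the numbers of departures. After taking
expectations, it also turns the problem into one on a cylinder, where the
rounding errors of the rotors have a bounded total effect.

Fix $m\geq1$, let $\Lambda:=mH$, and consider the cylinder
$$\mathcal C:=\Z^d/\Lambda=\Z\times(\Z/m\Z)^{d-1}.$$
Define
$$g(x):=\sum_{t\geq0}\P(x+S_t\in\Lambda),$$
which we regard as a function on $\mathcal C$. By Hoeffding's inequality there
is $c>0$, not depending on $m$, such that
\begin{equation}\label{hoeffding}
\P(S_t\in H)\leq e^{-ct}\qquad\text{for all }t\geq0.
\end{equation}
Hence $g(0)<\infty$ and $\trans>0$. By dominated convergence,
\begin{equation}\label{glimit}
g(0)\to\sum_{t\geq0}\P(S_t=0)=1/\trans\qquad\text{as }m\to\infty.
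\end{equation}
The strong Markov property gives $g\leq g(0)$. Writing
$Pf(x):=L^{-1}\sum_{i=1}^L f(x+s_i)$, we also have $g-Pg=\ind_{\{0\}}$ on
$\mathcal C$.

\begin{lemma}[Summable gradient]\label{gradient}
We have
$$C_m:=\sum_{x\in\mathcal C}\sum_{i=1}^L|g(x+s_i)-g(x)|<\infty.$$
\end{lemma}

\begin{proof}
Write the image of $s_i$ in $\mathcal C$ as $(k_i,y_i)$. For a character
$\chi$ of $(\Z/m\Z)^{d-1}$, let
$g_\chi(k):=\sum_y g(k,y)\overline{\chi(y)}$. For $k\neq0$, the equation
$g=Pg$ gives the linear recurrence
$$g_\chi(k)=\frac1L\sum_{i=1}^L\chi(y_i)\,g_\chi(k+k_i).$$
Its characteristic equation is $L^{-1}\sum_i\chi(y_i)\zeta^{k_i}=1$. If
$\zeta$ is a root of modulus $1$, then $\chi(y_i)\zeta^{k_i}=1$ for every $i$.
Since the steps generate $\mathcal C$, this forces $\zeta=1$ and $\chi$ to be
trivial. In particular the recurrence is not degenerate.

For large positive $k$, and likewise for large negative $k$, the sequence
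$g_\chi(k)$ is thus a finite sum of terms $p(k)\zeta^k$, with $p$ a polynomial
and $\zeta$ a non-zero root. It is also bounded. So it converges exponentially
fast in both directions, and the limits are zero unless $\chi$ is trivial. By
Fourier inversion, $g(k,y)$ converges exponentially fast as $k\to\pm\infty$,
to limits that do not depend on $y$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hyper}]
For $n\geq2$, define random functions on $\Z^d$ by $u_0:=0$ and
$$u_{t+1}:=n\ind_\Lambda+Tu_t,$$
where $T$ is formed using the configuration $R$. These increase to a limit $u$
with values in $\N\cup\{\infty\}$, which satisfies
\begin{equation}\label{array}
u=n\ind_\Lambda+Tu.
\end{equation}
Put $W_n:=u(0)$.

We first bound $W_n$ above in expectation. Each $u_t$ is bounded by a
deterministic constant, and vanishes outside a deterministic slab about $H$.
By the invariance of the law of $R$, the quantities $\E u_t(x)$ and
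$\E\theta_i(u_t,x)$ depend only on $x$ modulo $\Lambda$. They are therefore
finitely supported functions on $\mathcal C$. Take expectations in the
inequality $u_t\leq n\ind_\Lambda+Tu_t$, multiply by $g$, and sum over
$\mathcal C$. By \eqref{theta} and $\sum_i\theta_i=0$, this gives
\begin{multline*}
\sum_{x\in\mathcal C}g(x)\,\E u_t(x)\leq n\,g(0)
+\sum_{x\in\mathcal C}Pg(x)\,\E u_t(x)\\
+\sum_{x\in\mathcal C}\sum_{i=1}^L\big[g(x+s_i)-g(x)\big]\,\E\theta_i(u_t,x).
\end{multline*}
Since $g-Pg=\ind_{\{0\}}$, we obtain $\E u_t(0)\leq n\,g(0)+C_m$. Letting
$t\to\infty$,
\begin{equation}\label{upperW}
\E W_n\leq n\,g(0)+C_m.
\end{equation}

For a lower bound, apply Lemma~\ref{lower} to \eqref{array}, with
$t=\lceil c^{-1}\log n\rceil$. By \eqref{hoeffding}, there is a deterministic
constant $C$ such that
\begin{equation}\label{lowerW}
W_n\geq n\,g(0)-n\sum_{j\geq t}e^{-cj}-Lt\geq n\,g(0)-C\log n.
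\end{equation}
Together, \eqref{upperW} and \eqref{lowerW} give
$\E|W_n-n\,g(0)|\leq C_m+2C\log n$. By Markov's inequality and the
Borel--Cantelli lemma, almost surely
\begin{equation}\label{squares}
W_{j^2}/j^2\to g(0)\qquad\text{as }j\to\infty.
\end{equation}

Now we convert this to a bound on escapes. By \eqref{array} and
Lemma~\ref{least} we have $v_{W_n}\leq u$. So the number of returns among the
first $W_n$ particles is at most $Tu(0)=W_n-n$. In other words
$E_{W_n}\geq n$. Given a large $N$, let $j$ be the largest integer with
$W_{j^2}\leq N$. Since the escape numbers are non-decreasing,
$$\frac{E_N}{N}\geq\frac{j^2}{W_{(j+1)^2}}.$$
Hence \eqref{squares} gives $\liminf_{N\to\infty}E_N/N\geq1/g(0)$ almost
surely. Let $m\to\infty$, and use \eqref{glimit} and Theorem~\ref{schramm}.
\end{proof}

\section{Aligned rotors}\label{s:aligned}

Without drift, the sum in Lemma~\ref{gradient} has no finite counterpart on
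$\Z^d$. For aligned rotors this does not matter, because the particles visit
only a thin set. We use the observation from \cite{fglp} that a particle
entering a new column escapes along it.

\begin{proof}[Proof of Theorem \ref{aligned}]
By symmetry we may assume that the first step out of every vertex is $e_d$. A
\df{column} is a set $\{y\}\times\Z$ with $y\in\Z^{d-1}$. Let $Y$ be the set
of those $y$ whose columns are visited by the first $n$ particles. The first
particle to be in a given column moves in the direction $e_d$ from then on. It
therefore escapes, and enters no further column. Thus $|Y|\leq E_n\leq n$.
Also, Lemma~\ref{least} with the constant function $u=Ln$ shows that
$v_n\leq Ln$.

Let $G(x):=\sum_{t\geq0}\P(x+S_t=0)$, so that $G-PG=\ind_{\{0\}}$ and
$G(0)=1/\trans$. By \cite[Theorem 4.3.1]{ll} we have
$G(x)=c_d|x|^{2-d}+O(|x|^{-d})$ as $x\to\infty$. Consequently
$$|G(x+s_i)-G(x)|\leq C(1+|x|)^{1-d},$$
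where, here and below, $C$ denotes a constant depending only on $d$.

Let $\psi$ equal $G$ on the box $[-\rho,\rho]^d$ and $0$ elsewhere. Multiply
the second equation of \eqref{balance} by $\psi$ and sum. By \eqref{theta},
$$E_nG(0)=\sum_x v_n(x)\,(\psi-P\psi)(x)
-\sum_x\sum_{i=1}^L\theta_i(v_n,x)\big[\psi(x+s_i)-\psi(x)\big].$$
Only vertices in the columns indexed by $Y$ contribute. For large $\rho$, at
most $4|Y|$ of these are endpoints of edges leaving the box, and their
contribution tends to $0$ as $\rho\to\infty$, because $v_n$ is bounded and
$G(x)\to0$. Since $v_n(0)=n$, we conclude that
\begin{align*}
|E_nG(0)-n|&\leq C\sum_{y\in Y}\sum_{k\in\Z}(1+|y|+|k|)^{1-d}\\
&\leq C\sum_{y\in Y}(1+|y|)^{2-d}\leq C\,|Y|^{1/(d-1)}.
\end{align*}
For the last inequality, note that the sum is greatest when $Y$ consists of
the $|Y|$ points of $\Z^{d-1}$ closest to the origin. The theorem follows
since $|Y|\leq n$.
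\end{proof}

\section*{Open Problems}

\begin{mylist}
\item Suppose that every vertex of $\Z^d$ has the same multiset of steps, but
that their cyclic order varies from vertex to vertex. For $d\geq2$, must there
still be a recurrent configuration?
\item Does Theorem~\ref{groups} hold for every periodic sequence that
generates a one-ended group as a semigroup?
\item For a mechanism with drift and i.i.d.\ uniform rotors, what is the order
of magnitude of $E_n-\trans n$?
\end{mylist}

\end{document}
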